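# Tanaka's symmetry bound at singular points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov's inequality $\dim\mathcal S\le\inf_x\dim\mathfrak g(x)$ bounds the symmetries of a filtered structure by its Tanaka algebras. It is known when the growth vector is constant and all Tanaka algebras are finite-dimensional. We extend it to singular points. For metric, conformal and locally embeddable CR structures on a bracket-generating distribution, it holds with no regularity or finite type hypothesis. For arbitrary filtered structures, it holds under a condition that reduces to Kruglikov's when the growth vector is constant. An example shows that finite-dimensionality of all $\mathfrak g(x)$ is not enough in general. The main tool is a unique continuation theorem, which also gives finite jet determination of smooth CR diffeomorphisms at all holomorphically nondegenerate points of finite commutator type.

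## 1. Introduction

All objects are $C^\infty$, and *flat* at a point means vanishing there to infinite order. Let $M$ be a connected $n$-manifold and $\Delta\subset TM$ a bracket-generating subbundle of rank $m$. Let $\Delta_l(x)$ be the span at $x$ of the brackets of length at most $l$. A point is *equiregular* if all $\dim\Delta_l$ are constant near it, and *singular* otherwise. A filtered structure $\mathcal F$ consists of $\Delta$ and possibly further reductions (see §2). Its algebra of infinitesimal symmetries is $\mathcal S$.

### Known results

Tanaka [T] bounded $\dim\mathcal S$ when the symbol is constant. Kruglikov allowed the symbol to vary, for distributions in [K1] and for filtered structures in [K2, Theorem 1]. The latter theorem embeds $\operatorname{gr}_x\mathcal S$ in the Tanaka algebra $\mathfrak g(x)$ at points that are regular for the Lie equation. If the structure has finite type at every point, it gives
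$$\dim\mathcal S\le\inf_{x\in M}\dim\mathfrak g(x).\tag{1}$$

Equiregularity is assumed in [K1] and in the 2026 account [K3, §2]. It is not stated in [K2], but Theorem B shows that it cannot simply be omitted. The recent bound of Doubrov and Zelenko [DZ] for generalized pseudo-product structures also assumes constant ranks.

At an arbitrary point we define $\mathfrak g(x)$ as the space of polynomial symmetries of the nilpotent approximation $\hat{\mathcal F}_x$. This is a structure on $\mathbb R^n$, with distribution $\hat\Delta$. At equiregular points $\mathfrak g(x)$ is the Tanaka algebra. The leading term of a symmetry lies in $\mathfrak g(x)$, by an argument going back to Poincaré (compare [KMZ]), and this bounds the analytic symmetries. The difficulty is that a smooth symmetry may be flat and have no leading term.

### New results

Call $x$ **tame** if there is a point $y\in\mathbb R^n$ such that:

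- **(T1)** $\dim\Delta_l(x')\le\dim\hat\Delta_l(y)$ for all $l$ and all $x'$ near $x$;
- **(T2)** the Tanaka algebra of $\hat{\mathcal F}_x$ at $y$ is finite-dimensional.

Condition (T1) forces $y$ to be equiregular for $\hat\Delta$ (see §5). An equiregular point $x$ is tame exactly when $\dim\mathfrak g(x)<\infty$.

**Theorem A.** *Assume one of the following.*

- *(a) $\mathcal F$ is any filtered structure, and every point is tame.*
- *(b) $\mathcal F$ is a nondegenerate metric of any signature on $\Delta$, or $n\ge3$ and $\mathcal F$ is a conformal class of such metrics.*
- *(c) $\mathcal F$ is an abstract CR structure that is holomorphically nondegenerate at every point. This condition, defined in §4.2, holds at $x$ whenever $\dim\mathfrak g(x)<\infty$.*
- *(d) $\mathcal F$ is any filtered structure with $m=2$ and $\dim\Delta_3=5$ everywhere.*

*Then no nonzero symmetry is flat at any point, $\operatorname{gr}_x\mathcal S$ embeds in $\mathfrak g(x)$ for every $x$, and (1) holds with singular points included in the infimum. Moreover:*

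- *(e) Inequality (1) holds for every locally embeddable CR structure on $\Delta$.*
- *(f) In any of these cases, suppose $\mathcal F$ is a bare distribution, a conformal structure or a CR structure. If $\dim\mathcal S=\dim\mathfrak g(x)<\infty$, then the germ of $\mathcal F$ at $x$ is isomorphic to that of $\hat{\mathcal F}_x$ at $0$.*

Part (a) contains Kruglikov's inequality for equiregular structures. It also covers, for example, every rank 2 distribution on a 5-manifold whose nilpotent approximations each have growth $(2,3,5)$ somewhere. The Monge equations $z'=(y'')^k$, $k\ge3$, are singular examples.

Singular points can lower the bound. For a hypersurface $\operatorname{Im}w=|z|^4+(\text{higher weight})$ in $\mathbb C^2$, one has $\dim\mathfrak g(0)=4$ [Ko], while every equiregular point gives $8$. Parts (c) and (e) also allow points with $\dim\mathfrak g(x)=\infty$. The metric case of (b) is elementary and is included for completeness.

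**Theorem B.** *There is a real-analytic bracket-generating rank 2 distribution on $\mathbb R^6$ with $\dim\mathcal S=\infty$, although every nilpotent approximation is a Carnot group and $\dim\mathfrak g(x)\in\{11,14\}$ for all $x$.*

In this example (T2) holds everywhere, and $\dim\Delta_3=5$ off a hypersurface. So neither (T1) nor the word "everywhere" in (d) can be dropped.

Parts (b)–(e) rest on the following theorem.

**Theorem C.** *Let $\xi_1,\dots,\xi_s$ be complex vector fields on a connected manifold $\Omega$ which, with their iterated brackets, span $\mathbb CT\Omega$ everywhere. Let $u_1,\dots,u_s$ be vector-valued functions satisfying, for all $i,j$ and without summation,*
$$\xi_iu_i=a_iu_i,\qquad fu_i=B_{ij}u_j.$$
*Here the $a_i$ are smooth matrices, the $B_{ij}$ are linear differential operators with smooth coefficients, and $f$ is a nowhere flat function. If $u_1$ is flat at one point, then all $u_i$ vanish identically.*

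**Corollary D.** *Let $M,M'\subset\mathbb C^N$ be smooth generic submanifolds. Suppose $M$ is bracket-generating and holomorphically nondegenerate at $x$. There is an integer $k$ such that two germs at $x$ of smooth CR diffeomorphisms $M\to M'$ with the same $k$-jet coincide.*

Under these hypotheses Baouendi, Mir and Rothschild [BMR] proved equality of the Taylor series. To my knowledge, equality of the smooth germs was known for finitely nondegenerate manifolds [E, KZ] and for perturbations of certain generically Levi-nondegenerate model hypersurfaces [BDL]. Corollary D holds in every codimension and includes all smooth hypersurfaces of finite D'Angelo type.

## 2. Nilpotent approximation and leading terms

Let $Y_1,\dots,Y_m$ be a local frame of $\Delta$, and write $Y_I=Y_{i_1}\cdots Y_{i_k}$ with $|I|=k$. If $X$ preserves $\Delta$, define the matrix $A(X)$ by $[X,Y_i]=\sum_jA(X)_i^jY_j$.

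We use only the following property of a filtered structure. Locally, its symmetries are the fields that preserve $\Delta$ and satisfy finitely many equations
$$\sum_{|I|\le k}\langle c_I,Y_IA(X)\rangle+\beta(X)=0.\tag{2}$$
Here $k\ge0$ depends on the equation, the $c_I$ are smooth $\mathfrak{gl}_m^*$-valued functions, and $\beta$ is a 1-form. No rank condition is imposed on these equations.

For metric, conformal and CR structures, the equations say that $A(X)$ lies in a fixed subalgebra of $\mathfrak{gl}_m$ when the frame is adapted. A reduction of order $k$ in the sense of [K2] requires the lift of $X$ to the $k$-th Tanaka bundle to be tangent to a subbundle. This is also a system of the form (2). Its top-order part cuts out the reduced subspace of $\mathfrak g_k\subset(\mathfrak g_{-1}^*)^{\otimes k}\otimes\mathfrak{gl}(\mathfrak g_{-1})$.

Take privileged coordinates $z$ centred at $x$, with weights $1=w_1=\dots=w_m<w_{m+1}\le\dots\le w_n$ [Be]. Then $\Delta(x)$ is spanned by $\partial_1,\dots,\partial_m$. Put
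$$\delta_\epsilon(z)=(\epsilon^{w_j}z_j)_j,\qquad \mathcal E=\sum w_jz_j\partial_j.$$
The monomial $z^\alpha\partial_j$ has degree $\sum\alpha_iw_i-w_j$.

The fields $Y_i^\epsilon=\epsilon\,\delta_\epsilon^*Y_i$ extend smoothly to $\epsilon=0$. Their limits are polynomial fields of degree $-1$, and they frame a bracket-generating distribution $\hat\Delta$ on $\mathbb R^n$ [Be].

Let $\mathcal F^\epsilon$ be the structure with frame $Y_i^\epsilon$ and equations
$$\sum_{|I|\le k}\epsilon^{k-|I|}\langle c_I\circ\delta_\epsilon,Y_I^\epsilon A^\epsilon(X)\rangle+\epsilon^k(\delta_\epsilon^*\beta)(X)=0.\tag{3}$$
This family is smooth through $\epsilon=0$. If $X\in\mathcal S$ and $\epsilon\neq0$, then $\delta_\epsilon^*X$ is a symmetry of $\mathcal F^\epsilon$.

We define $\hat{\mathcal F}_x=\mathcal F^0$. Its polynomial symmetries form the graded space $\mathfrak g(x)$. If $x$ is equiregular, $\hat{\mathcal F}_x$ is the standard left-invariant model on the Carnot group of the symbol, and $\mathfrak g(x)$ is the Tanaka algebra [T, Y].

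Let $\mathcal S^k$ consist of the symmetries whose Taylor series has only terms of degree at least $k$. Put $\operatorname{gr}_x\mathcal S=\bigoplus\mathcal S^k/\mathcal S^{k+1}$.

**Lemma 1.** *For every $\mathcal F$ and $x$, taking leading terms embeds $\operatorname{gr}_x\mathcal S$ in $\mathfrak g(x)$. If no nonzero symmetry is flat at $x$, then $\dim\mathcal S\le\dim\mathfrak g(x)$, and assertion (f) holds at $x$.*

*Proof.* For $X\in\mathcal S^k$, the family $\epsilon^{-k}\delta_\epsilon^*X$ extends smoothly to $\epsilon=0$. Its limit is the degree $k$ part of $X$, which is therefore a symmetry of $\mathcal F^0$. This gives the embedding. Since $\bigcap_k\mathcal S^k$ consists of the flat symmetries, the inequality follows.

For (f) we use the Moser argument for Euler-like fields [Me]. For the three types of structure in (f), rescaling the frame does not change the structure. Hence $\mathcal F^\epsilon=\delta_\epsilon^*\mathcal F$ and $\mathcal E\in\mathfrak g(x)$. Equality of dimensions gives $X\in\mathcal S$ with leading term $\mathcal E$.

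Write $\delta_\epsilon^*X=\mathcal E+\epsilon W^\epsilon$. The field $W^\epsilon$ is smooth in $(\epsilon,z)$ and vanishes at $z=0$. Its time-dependent flow $\phi_\epsilon$, with $\phi_0=\mathrm{id}$, is defined near $0$ for $0\le\epsilon\le1$. The maps $\psi_\epsilon=\delta_\epsilon\circ\phi_\epsilon$ satisfy $\partial_\epsilon\psi_\epsilon=\epsilon^{-1}X\circ\psi_\epsilon$. Thus $\psi_\epsilon^*\mathcal F=\phi_\epsilon^*\mathcal F^\epsilon$ is independent of $\epsilon>0$. Letting $\epsilon\to0$ gives $\phi_1^*\mathcal F=\hat{\mathcal F}_x$. ∎

To prove Theorem A, it remains to exclude flat symmetries.

## 3. Proof of Theorem C

The first lemma is an operator form of the commutator argument in Chow's theorem. It plays the role that Segre sets play in [BER, KZ].

**Lemma 2.** *Let the complex fields $\xi_1,\dots,\xi_s$ be bracket-generating at $x$. There is a fixed sequence $i_1,\dots,i_q$ such that every germ at $x$ of a linear differential operator is a finite combination, with smooth coefficients on the left, of the operators*
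$$\xi_{i_1}^{b_1}\cdots\xi_{i_q}^{b_q},\qquad b_1,\dots,b_q\ge0.$$

*Proof.* Choose iterated brackets $Z_1,\dots,Z_n$, of lengths $l_1,\dots,l_n$, that form a frame. Work with formal power series in $t$ whose coefficients are differential operators. By the Campbell–Hausdorff formula, iterated group commutators give finite products $G_j(t)$ of factors $e^{\pm t\xi_i}$ such that
$$G_j(t)=\exp\big(t^{l_j}Z_j+t^{l_j+1}W_j(t)\big),$$
where $W_j(t)$ is a series of vector fields. The coefficient of $t^{l_j\alpha_j}$ in $G_j$ is $Z_j^{\alpha_j}/\alpha_j!$ plus an operator of order less than $\alpha_j$.

Let $i_1,\dots,i_q$ list the factors of $G_1\cdots G_n$. The product over $j$ of these coefficients is a constant linear combination of the stated monomials. It equals $Z_1^{\alpha_1}\cdots Z_n^{\alpha_n}/\alpha!$ modulo operators of order less than $|\alpha|$. Induction on the order finishes the proof. ∎

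Let $\mathcal O=\mathbb C[[z_1,\dots,z_n]]$, with fraction field $K$. A *lattice* in a finite-dimensional $K$-vector space is a finitely generated $\mathcal O$-submodule that spans it. The next proof uses a pole order argument familiar from the theory of meromorphic connections.

**Lemma 3.** *Let $V$ be a finite-dimensional $K$-vector space with an integrable connection $\nabla$. Let $\xi_1,\dots,\xi_s$ be formal vector fields that are bracket-generating at $0$. If each $\nabla_{\xi_i}$ preserves some lattice $L_i$, then there is a lattice preserved by all $\nabla_{\partial_j}$.*

*Proof.* The ring $\mathcal O$ is a Noetherian unique factorization domain. Let $\varpi$ be a prime element. Some $\xi=\xi_i$ satisfies $\varpi\nmid\xi(\varpi)$. Otherwise all brackets, and hence all $\partial_j$, would preserve the ideal $(\varpi)$. This is impossible, because some derivative of $\varpi$ is a unit.

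The module $\Lambda_\varpi=\mathcal O_{(\varpi)}L_i$ is free over the discrete valuation ring $\mathcal O_{(\varpi)}$. In a basis of it, write $\nabla_\eta=\eta+\omega(\eta)$. The matrix $\omega(\xi)$ has no pole at $\varpi$.

Since $\omega$ is $\mathcal O$-linear, there is a formal vector field $\eta$ for which the pole order $h$ of $\omega(\eta)$ is maximal. Integrability gives
$$\xi(\omega(\eta))=\eta(\omega(\xi))-[\omega(\xi),\omega(\eta)]+\omega([\xi,\eta]).$$
If $h>0$, the left side has pole order exactly $h+1$, while the right side has pole order at most $h$. So there are no poles, and every $\nabla_{\partial_j}$ preserves $\Lambda_\varpi$.

Put $L=\bigcap_\varpi\Lambda_\varpi$. Choose a free lattice $L_0$ and a nonzero $c\in\mathcal O$ with $cL_0\subset L_i\subset c^{-1}L_0$ for all $i$. Since $\bigcap_\varpi\mathcal O_{(\varpi)}=\mathcal O$, we have $cL_0\subset L\subset c^{-1}L_0$. Thus $L$ is the required lattice. ∎

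*Proof of Theorem C.* Formal power series have no zero divisors, so all $u_i$ have the same closed set $\Sigma$ of flat points. Fix any $x\in\Sigma$ and coordinates centred there.

**Step 1: localization.** Let $\mathcal C$ be the ring of complex smooth germs at $x$, and $\mathfrak p$ the ideal of flat germs. By Borel's theorem $\mathcal C/\mathfrak p=\mathcal O$, so $\mathfrak p$ is prime. The localization $R=\mathcal C_{\mathfrak p}$ is a local ring with residue field $K$, and $f$ is a unit in it.

A non-flat germ has nowhere dense zero set, so it is not a zero divisor. Thus $\mathcal C\subset R$, and identities in $R$ hold as identities of functions near $x$, off the zeros of the denominators. Vector fields act on $R$ and preserve $\mathfrak pR$.

**Step 2: finite generation.** Let $J_i^k\subset R$ be the ideal generated by the derivatives of order at most $k$ of the components of $u_i$. Let $r$ bound the orders of the $B_{ij}$. Since $[\xi_i,\partial^\alpha]$ has order at most $|\alpha|$, the equations give
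$$\xi_iJ_i^k\subset J_i^k,\qquad J_i^k\subset J_j^{k+r}.$$
Hence $J=\bigcup_kJ_i^k$ is independent of $i$. Applying the two inclusions alternately gives
$$\xi_{i_1}^{b_1}\cdots\xi_{i_q}^{b_q}J_i^0\subset J_i^{(q+1)r}$$
for all exponents. By Lemma 2, $J=J_i^{(q+1)r}$. So $J$ is finitely generated and stable under differentiation.

**Step 3: a system that is regular up to flat terms.** The space $V=J/\mathfrak pJ$ is finite-dimensional over $K$. Differentiation induces an integrable connection on it. The classes of the defining generators of $J_i^{(q+1)r}$ span a lattice preserved by $\xi_i$. Lemma 3 gives a lattice $L$ preserved by all $\partial_j$.

Choose a column $e$ of elements of $J$ whose classes generate $L$. By Nakayama's lemma, its entries generate $J$. Also $J\subset\mathfrak pR$, because $x\in\Sigma$. With a common non-flat denominator $g$, we therefore have
$$e=e_0/g,\qquad \partial_je=(P_j+Q_j/g)\,e,\qquad gu_i=C_ie.\tag{4}$$
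Here $P_j$ and $C_i$ are smooth matrices, and $e_0$ and $Q_j$ are smooth and flat at $x$.

**Step 4: vanishing on cones.** Let $g_0$ be the lowest homogeneous Taylor term of $g$, of ordinary degree $b$. Let $v$ be a real vector with $g_0(v)\neq0$. For $v'$ near $v$ and small $t>0$, we have $|g(tv')|\ge ct^b$ uniformly. By (4), $e(tv')\to0$ as $t\to0$, and
$$\Big|\frac d{dt}e(tv')\Big|\le C|e(tv')|.$$
Gronwall's inequality gives $e(tv')=0$. Thus the $u_i$ vanish on an open truncated cone about $v$. This cone lies in $\Sigma$.

**Step 5: conclusion.** Suppose $\Sigma\ne\Omega$. Then some open coordinate ball is disjoint from $\Sigma$ and has a point $x\in\Sigma$ on its boundary. Since $g_0$ is a nonzero polynomial, we may take $v$ in Step 4 pointing into the ball. This is a contradiction. ∎

## 4. Proof of Theorem A(b)–(e)

For (b)–(d), it suffices to show that a symmetry flat at $x$ vanishes near $x$. Its set of flat points is then both open and closed.

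### 4.1. First integrals

Symmetries give first integrals of characteristic flows on the cotangent bundle. Such flows are also the basis of [DZ].

Let $\mathrm{pr}:\Omega\to M$ be a submersion with $\mathrm{pr}(\nu)=x$. Call a vector-valued function on $\Omega$ *full* at $\nu$ if its derivatives of all orders $\ge0$ along the fibre span the target over $\mathbb C$ at $\nu$.

**Lemma 4.** *Let $\xi$ be a complex vector field on $\Omega$ with $\mathrm{pr}_*\xi=\sum c_iY_i$. Suppose that $c=(c_1,\dots,c_m)$ and $p:\Omega\to\mathbb C^d$ are full at $\nu$. If $v:M\to\mathbb C^d$ is flat at $x$ and $\xi(p\cdot v)=0$, then $v=0$ near $x$.*

*Proof.* Use product coordinates near $\nu$, with fibre coordinate fields $\eta_j$. Bracketing $\xi$ with these fields gives $\sum_i(\eta^\alpha c_i)Y_i$ modulo vertical fields. Since $c$ is full, $\xi$ and the $\eta_j$ are bracket-generating near $\nu$.

Put $h=p\cdot v$. Then $\eta^\alpha h=(\eta^\alpha p)\cdot v$. Since $p$ is full, $v=Bh$ near $\nu$ for some differential operator $B$. Now apply Theorem C, with $f=1$, to the equations $\xi h=0$ and $\eta_jv=0$. ∎

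On $T^*M$ put $h_X=\sum p_jX^j$ and $h_i=h_{Y_i}$. For a function $H$, put $\vec H=\sum(H_{p_j}\partial_{z_j}-H_{z_j}\partial_{p_j})$. Then $\vec h_X(h_Y)=h_{[X,Y]}$. Let $X$ be a symmetry that is flat at $x$.

**Metrics.** Take an orthonormal frame and set $H=\frac12\sum\pm h_i^2$. Then $\vec H(h_X)=0$. Lemma 4 applies with $\Omega=T^*M$, $\xi=\vec H$, $c_i=\pm h_i$ and $v=X$.

**Conformal structures with $m\ge3$.** For a local representative metric, $\vec H(h_X)=\lambda H$ with $\lambda$ a function on $M$. Allow $p$ to be complex, and let
$$\Omega=\{(z,p):H=0,\ (h_1,\dots,h_m)\ne0\}.$$
Fix $\nu\in\Omega$ over $x$ and an index $k$ with $H_{p_k}(\nu)\ne0$. Near $\nu$, the field
$$\xi=\vec H-\frac{\vec H(\bar H)}{\overline{H_{p_k}}}\,\partial_{\bar p_k}$$
annihilates $H$ and $\bar H$, so it is tangent to $\Omega$. On $\Omega$ we have $\xi h_X=0$.

The fibre of $\Omega$ is open in a quadric cone of rank $m\ge3$. This cone is irreducible, so no open piece of it lies in a hyperplane. By analyticity along the fibre, $p$ is full. So is its surjective linear image $c=(\pm h_i)$. Lemma 4 again gives $X=0$ near $x$.

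**Case (d).** Put $Y_3=[Y_1,Y_2]$, $Y_4=[Y_1,Y_3]$ and $Y_5=[Y_2,Y_3]$. The fields $Y_1,\dots,Y_5$ are independent. Take
$$\Omega=\{h_1=h_2=h_3=0\}\subset T^*M,\qquad \xi=h_5\vec h_1-h_4\vec h_2.$$
We have $\xi h_1=h_4h_3$, $\xi h_2=h_5h_3$ and $\xi h_3=0$, so $\xi$ is tangent to $\Omega$. Since $[X,Y_i]\in\Delta$ for $i=1,2$, we have $\xi h_X=0$ on $\Omega$. Also $c=(h_5,-h_4)$ is full.

Lemma 4, with $v=X\bmod\Delta_2$, gives $X=g_1Y_1+g_2Y_2+g_3Y_3$ near $x$. Computing $[X,Y_1]$ modulo $\Delta_2$ gives $g_3=0$. Computing $[X,Y_1]$ and $[X,Y_2]$ modulo $\Delta$ then gives $g_1=g_2=0$.

### 4.2. CR structures and conformal structures of rank 2

In both cases, locally $\mathbb C\Delta=E_1\oplus E_2$, where the $E_i$ are involutive and preserved by symmetries. They are $T^{1,0}$ and $T^{0,1}$ in the CR case, and the two null lines in the conformal case. The forms
$$\mathcal L_{\xi_1}\cdots\mathcal L_{\xi_k}\theta,\qquad k\ge0,\quad \xi_j\in\Gamma(E_i),\quad\theta\in\Gamma(\Delta^\perp),\tag{5}$$
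are sections of $E_i^\perp$.

Call the structure **holomorphically nondegenerate** at $x$ if, for $i=1,2$, some $\operatorname{rank}E_i^\perp$ of these forms have a determinant $f_i$ that is not flat at $x$. Determinants are taken in a frame of $E_i^\perp$. This is an open condition on $x$.

For embedded CR manifolds, this is the usual rank criterion for formal holomorphic nondegeneracy [BER, Ch. 11; BMR]. Finite nondegeneracy is the stronger condition that one can arrange $f_i(x)\ne0$. Such determinants were used as multipliers by Fürdös and Lamel [FL].

Assume holomorphic nondegeneracy at $x$. Let $u_i$ be the vector of values $\omega(X)$, where $\omega$ runs through a frame of $E_i^\perp$. For $\xi\in\Gamma(E_i)$ we have $[\xi,X]\in\Gamma(E_i)$. Hence
$$\xi(\omega(X))=(\mathcal L_\xi\omega)(X)\qquad\text{for }\omega\in\Gamma(E_i^\perp).\tag{6}$$
Thus $\xi u_i=a_\xi u_i$ for a smooth matrix $a_\xi$.

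Iterating (6) and using Cramer's rule expresses $f_iu_i$ as a differential operator applied to the functions $\theta(X)$. These functions are linear combinations of the components of $u_1$, and also of those of $u_2$. Theorem C therefore applies near $x$ to frames of $E_1$ and $E_2$, with $f=f_1f_2$. So a symmetry flat at $x$ vanishes near $x$. This proves (c), apart from the criterion in Lemma 5.

If $m=2$ and $n\ge3$, nondegeneracy is automatic. Write $E_i=\langle\xi_i\rangle$. Each $E_i^\perp/\mathbb C\Delta^\perp$ is a line, and $(\mathcal L_{\xi_1}\theta)(\xi_2)=-\theta([\xi_1,\xi_2])$, with the symmetric formula for $E_2$. If these functions were flat at $x$ for all $\theta$, every bracket would lie in $\Delta$ up to flat terms. This contradicts bracket generation, and completes (b).

**Lemma 5.** *A CR structure with $\dim\mathfrak g(x)<\infty$ is holomorphically nondegenerate at $x$.*

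*Proof.* Choose the frame $Y_i$ so that the complex structure has a constant matrix. Form the determinants of (5) for $\mathcal F^\epsilon$ using the frame $Y_1^\epsilon,\dots,Y_m^\epsilon,\partial_{m+1},\dots,\partial_n$ and its dual. Each is smooth through $\epsilon=0$. For $\epsilon\ne0$ it equals $\epsilon^bf\circ\delta_\epsilon$, where $b\in\mathbb Z$ and $f$ is the corresponding determinant of $\mathcal F$.

Suppose $\mathcal F$ is degenerate at $x$. The cases $i=1,2$ are conjugate, so all these $f$ are flat. Then all determinants of $\hat{\mathcal F}_x$ vanish identically.

The structure $\hat{\mathcal F}_x$ is real-analytic, and it is integrable as a limit of integrable structures. It therefore embeds near $0$ as a generic real-analytic submanifold, which is nowhere finitely nondegenerate. By [BER, §§11.3, 11.5], such a submanifold has a nonzero tangent holomorphic vector field $W$ at $0$.

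The fields $\operatorname{Re}(gW)$, with $g$ holomorphic, form an infinite-dimensional space of analytic symmetry germs. Their homogeneous components lie in $\mathfrak g(x)$. Hence $\dim\mathfrak g(x)=\infty$. ∎

**Case (e).** It suffices to consider a point $x$ with $\dim\mathfrak g(x)<\infty$. By Lemma 5 and the preceding argument, a symmetry $X$ flat at $x$ vanishes near $x$.

For any local CR embedding $Z$, the functions $X(Z_j)$ are CR and determine $X$. By Treves' theorem, the support of a CR function on an embedded CR manifold is a union of orbits of $\Delta$ [BCH, Ch. III]. Every connected open set is a single orbit, since $\Delta$ is bracket-generating. Thus the vanishing of $X$ propagates along chains of embedding charts, and $X=0$. Lemma 1 applies. ∎

## 5. Proof of Theorem A(a)

We apply the weighted operator calculus of [K2] to the whole family $\mathcal F^\epsilon$.

**Lemma 6.** *Let $x$ be tame, with $y$ as in (T1) and (T2). There are a neighbourhood $U$ of $y$ and constants $k,C,\epsilon_0$ such that*
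$$|j^{k+1}X|\le C|j^kX|\quad\text{on }U$$
*for every symmetry $X$ of $\mathcal F^\epsilon$ on $U$ with $|\epsilon|<\epsilon_0$. Here $j^k$ denotes the ordinary $k$-jet.*

*Proof.* Choose brackets $Z_1,\dots,Z_n$ of the $Y_i^\epsilon$, of lengths $l_j$, with $Z_i=Y_i^\epsilon$ for $i\le m$. Choose them so that at $(\epsilon,z)=(0,y)$ those with $l_j\le l$ form a basis of $\hat\Delta_l(y)$, for every $l$.

They remain independent near $(0,y)$. By (T1), those with $l_j\le l$ span $\Delta_l^\epsilon$ when $\epsilon\ne0$. By continuity they also do so when $\epsilon=0$. Consequently
$$[Z_i,Z_j]=\sum_{l_s\le l_i+l_j}c_{ij}^sZ_s,$$
with coefficients smooth in $(\epsilon,z)$. The values $c_{ij}^s(0,y)$ with $l_s=l_i+l_j$ are the structure constants of the symbol $\mathfrak m$ of $\hat\Delta$ at $y$. Let $\omega^j$ be the coframe dual to the $Z_j$.

Let $\mathcal C$ now be the local ring of real smooth germs in $(\epsilon,z)$ at $(0,y)$, with maximal ideal $\mu$. Let $\mathfrak D$ be the $\mathcal C$-module of differential operators in $z$ from vector fields to functions. It has the basis
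$$X\mapsto Z_1^{\alpha_1}\cdots Z_n^{\alpha_n}(\omega^j(X)).$$
Give this basis element weight $\sum\alpha_il_i-l_j$. The elements of weight at most $N$ span a finitely generated module $\mathfrak D_N$. Reordering products shows that $Z_i\mathfrak D_N\subset\mathfrak D_{N+l_i}$ and that
$$\bigoplus_N\mathfrak D_N/(\mathfrak D_{N-1}+\mu\mathfrak D_N)=U(\mathfrak m)\otimes\mathfrak m^*,\tag{7}$$
with $Z_i$ acting by left multiplication. The right side is the space of left-invariant operators from vector fields to functions on $\exp\mathfrak m$.

The operator
$$\omega^j([X,Z_i])=-Z_i(\omega^j(X))+\sum_sc_{si}^j\,\omega^s(X),\qquad i\le m,$$
lies in $\mathfrak D_{1-l_j}$. Its symbol in (7) is the corresponding operator on $\exp\mathfrak m$. For $j>m$, these operators express that $X$ preserves $\Delta^\epsilon$. For $j\le m$, they are the entries of $A^\epsilon(X)$.

It follows from this and (3) that the symbols of the equations of $\mathcal F^\epsilon$ are the equations of the nilpotent approximation of $\hat{\mathcal F}_x$ at $y$. Their polynomial solutions form the Tanaka algebra $\mathfrak t$ in (T2).

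Let $\mathcal J$ be the graded submodule of (7) generated by these symbols. Evaluation at the identity pairs the weight $N$ part of (7) perfectly with the polynomial vector fields of degree $N$. The annihilator of $\mathcal J_N$ is $\mathfrak t_N$. By (T2), there is $N_0$ such that $\mathcal J_N$ is the whole weight $N$ part for all $N>N_0$.

Let $\mathcal I\subset\mathfrak D$ consist of the differential consequences of the equations of $\mathcal F^\epsilon$. We have shown that
$$\mathfrak D_N=(\mathcal I\cap\mathfrak D_N)+\mathfrak D_{N-1}+\mu\mathfrak D_N\qquad(N>N_0).$$
Nakayama's lemma removes the last summand. Therefore $\mathfrak D=\mathfrak D_{N_0}+\mathcal I$. Let $k$ bound the orders of the operators in $\mathfrak D_{N_0}$. Applying this decomposition to the finitely many partial derivatives of order $k+1$ gives the estimate. ∎

Let $X\in\mathcal S$ be flat at a tame point $x$. For $y'\in U$ put $\varphi(\epsilon)=j^k(\delta_\epsilon^*X)(y')$. Since $\epsilon\,\partial_\epsilon\delta_\epsilon^*X=[\mathcal E,\delta_\epsilon^*X]$, Lemma 6 gives $|\epsilon\varphi'|\le C'|\varphi|$. Hence, for $\epsilon'$ between $0$ and $\epsilon$,
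$$|\varphi(\epsilon)|\le|\epsilon/\epsilon'|^{C'}|\varphi(\epsilon')|.$$
By flatness, the right side tends to $0$ as $\epsilon'\to0$. So $X$ vanishes on the open sets $\delta_\epsilon U$ for $0<|\epsilon|<\epsilon_0$.

Let $\Sigma$ be the closed set of flat points of $X$. It contains the two-sided curves $\epsilon\mapsto\delta_\epsilon y'$ through $x$. Their velocities at $x$ are $\sum_{i\le m}y_i'\partial_i$, and these span $\Delta(x)$ as $y'$ ranges over $U$.

Now assume all points are tame. Suppose an open coordinate ball is disjoint from $\Sigma$ and has a point $x\in\Sigma$ on its boundary. The curves above avoid the ball, so $\Delta(x)$ is tangent to the boundary sphere. Bony's theorem [Bo, Théorème 2.1] says that a closed set is invariant under the flow of any Lipschitz vector field with this tangency property. Thus $\Sigma$ is invariant under the flows of all sections of $\Delta$. By Chow's theorem $\Sigma=M$, so $X=0$.

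Together with Lemma 1, this completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

On $\mathbb R^6$ with coordinates $(t,y,p,q,r,z)$, let $\Delta$ be spanned by
$$V=\partial_r,\qquad D=\partial_t+p\,\partial_y+q\,\partial_p+r\,\partial_q+(ar^2+bq^2)\,\partial_z,$$
where
$$a=\sin^6t,\qquad b=4\cos^2t+6\cos^2t\sin^2t-2\sin^4t.$$

**Symmetries.** For $k\in\mathbb Z$, let $\phi_k$ equal $e^{-1/\sin^2t}$ on $(k\pi,(k+1)\pi)$ and $0$ elsewhere. It is smooth and satisfies $a\phi_k'=2\cos t\sin^3t\,\phi_k$. Differentiating gives $(a\phi_k')'=b\phi_k$.

Choose $u(t)$ with $u''=\phi_k$, and put
$$X_k=u\,\partial_y+u'\partial_p+u''\partial_q+u'''\partial_r+2au'''q\,\partial_z.$$
Then $[X_k,V]=0$ and
$$[X_k,D]=-u''''V+2q\big(b\phi_k-(a\phi_k')'\big)\partial_z=-u''''V.$$
So the $X_k$ are symmetries. Their $\partial_q$-components are linearly independent, so $\dim\mathcal S=\infty$.

**Tanaka algebras.** Direct computation gives
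$$\begin{aligned}
Z_2&=[V,D]=\partial_q+2ar\,\partial_z,&[V,Z_2]&=2a\,\partial_z,\\
Z_3&=[Z_2,D]=\partial_p+2(bq-a'r)\partial_z,&[V,Z_3]&=-2a'\partial_z,\\
Z_4&=[Z_3,D]=\partial_y-2(b'q+br-a''r)\partial_z,&[V,Z_4]&=-2(b-a'')\partial_z.
\end{aligned}$$
At the zeros of $a$ we have $b-a''=4$. Thus $\Delta$ is bracket-generating everywhere.

Where $a\ne0$, the growth vector is $(2,3,5,6)$ and $\partial_z\in\Delta_3$. In the basis $V,D,Z_2,Z_3,2a\partial_z,Z_4$, the symbol does not depend on $a$ and $b$. It is therefore the symbol of the Monge equation $z'=(y''')^2$, whose Tanaka algebra has dimension $11$ [AK, K1].

Now let $x$ be a point with $\sin t=0$. Let $\Delta'$ be obtained by deleting the term $ar^2\partial_z$ from $D$. Near $x$ it is equiregular, with growth vector $(2,3,4,5,6)$. The deleted term vanishes to order at least $6$ at $x$, and the weights are at most $5$. It therefore has positive degree in privileged coordinates for $\Delta'$. So these coordinates are also privileged for $\Delta$, and the two nilpotent approximations coincide.

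In the symbol of $\Delta'$ we have $[V,Z_2]=[V,Z_3]=0$ and $[V,Z_4]\ne0$. Adding a multiple of $V$ to $D$ leaves $Z_2,Z_3,Z_4$ unchanged there, and lets us arrange $[Z_4,D]=0$. Then
$$\operatorname{ad}_V^2D=\operatorname{ad}_D^4V=0.$$
These are the Serre relations of $G_2$. The symbol has dimension $6$, so it is the nilradical of a Borel subalgebra of split $G_2$. By Yamaguchi's theorem [Y], its Tanaka prolongation is $G_2$, of dimension $14$. ∎

One could instead define the symbol at a singular point by the fibres of the quotient sheaves of the derived flag, as [K2, §2] suggests. In this example that symbol begins with dimensions $(2,1,2)$, so its prolongation is again finite-dimensional [K1, proof of Theorem 2]. Inequality (1) fails for that definition too.

## 7. Proof of Corollary D

Composing one map with the inverse of the other, we may assume that $H$ is a germ of a CR automorphism of $M$ with the $k$-jet of the identity at $x$.

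By [BMR], there is a $k$ such that a formal automorphism of $(M,x)$ with this jet is the identity. That theorem requires only that $M$ be of finite commutator type and formally holomorphically nondegenerate at $x$. For this $k$, the CR map $u=H-\mathrm{id}:M\to\mathbb C^N$ is flat at $x$.

Let $\rho$ be a real vector-valued defining function of $M$. On $M$,
$$0=\rho(Z+u)-\rho(Z)=cu+\bar c\,\bar u,\qquad c=\int_0^1\rho_Z(Z+su)\,ds.$$
The matrix $c-\rho_Z$ is flat at $x$. Let $\bar L_j$ be a frame of $T^{0,1}M$. Since $\bar L_ju=0$, we obtain
$$(\bar L_Ic)\,u=-\bar L_I(\bar c\,\bar u)$$
for every word $I$.

The forms $i\partial\rho^a|_M$ frame $\Delta^\perp$, and $\mathcal L_{\bar L_j}dZ=0$. Hence the rows of the matrices $i\bar L_I\rho_Z$ are the coefficients of the forms (5) in the frame $dZ_1,\dots,dZ_N$. By holomorphic nondegeneracy, some $N$ of these rows have a determinant that is not flat at $x$. The corresponding determinant $g$ formed from the $\bar L_Ic$ has the same Taylor series, up to a constant factor.

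Cramer's rule now gives $gu=B\bar u$ for a linear differential operator $B$ with smooth coefficients. Conjugation gives $\bar g\,\bar u=\bar Bu$. Apply Theorem C near $x$, with $f=|g|^2$, to the equations $\bar L_ju=0$ and $L_j\bar u=0$. It gives $u=0$, so $H=\mathrm{id}$. ∎

## References

- [AK] I. Anderson, B. Kruglikov, *Rank 2 distributions of Monge equations: symmetries, equivalences, extensions*, Adv. Math. 228 (2011).
- [BER] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton Univ. Press, 1999.
- [BMR] M. S. Baouendi, N. Mir, L. P. Rothschild, *Reflection ideals and mappings between generic submanifolds in complex space*, J. Geom. Anal. 12 (2002); arXiv:math/0012243.
- [Be] A. Bellaïche, *The tangent space in sub-Riemannian geometry*, Progr. Math. 144, Birkhäuser, 1996.
- [BCH] S. Berhanu, P. Cordaro, J. Hounie, *An Introduction to Involutive Structures*, Cambridge Univ. Press, 2008.
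- [BDL] F. Bertrand, G. Della Sala, B. Lamel, *Jet determination of smooth CR automorphisms and generalized stationary discs*, arXiv:1705.01527.
- [Bo] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969).
- [DZ] B. Doubrov, I. Zelenko, *Generalized pseudo-product structures and finite type distributions via abnormal extremals*, arXiv:2605.12307.
- [E] P. Ebenfelt, *Finite jet determination of holomorphic mappings at the boundary*, Asian J. Math. 5 (2001).
- [FL] S. Fürdös, B. Lamel, *Regularity of infinitesimal CR automorphisms*, arXiv:1611.09112.
- [KZ] S.-Y. Kim, D. Zaitsev, *Equivalence and embedding problems for CR-structures of any codimension*, Topology 44 (2005).
- [Ko] M. Kolář, *Normal forms for hypersurfaces of finite type in $\mathbb C^2$*, Math. Res. Lett. 12 (2005).
- [KMZ] M. Kolář, F. Meylan, D. Zaitsev, *Chern–Moser operators and polynomial models in CR geometry*, Adv. Math. 263 (2014).
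- [K1] B. Kruglikov, *Finite-dimensionality in Tanaka theory*, arXiv:1002.0803.
- [K2] B. Kruglikov, *Symmetries of filtered structures via filtered Lie equations*, arXiv:1401.6599.
- [K3] B. Kruglikov, *On CR manifolds of CR dimension 1*, arXiv:2603.21441.
- [Me] E. Meinrenken, *Euler-like vector fields, normal forms, and isotropic embeddings*, Indag. Math. 32 (2021).
- [T] N. Tanaka, *On differential systems, graded Lie algebras and pseudo-groups*, J. Math. Kyoto Univ. 10 (1970).
- [Y] K. Yamaguchi, *Differential systems associated with simple graded Lie algebras*, Adv. Stud. Pure Math. 22 (1993).
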